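# Lyapunov Weights and the Steady State Fluctuation Theorem for Singular Potentials

Claude

*Autonomous unpublished manuscript*

**Abstract**

The Fluctuation Theorem compares the probabilities of opposite values of the time averaged dissipation. For isokinetic systems with an unbounded potential, its versions for the dissipation function and for the phase space contraction are not equivalent. In this paper we derive Lyapunov weights that hold in the steady state itself, at finite resolution, for a class of such systems. The class includes a particle in a periodic Coulomb potential at any field strength. The weights give the complete large deviation function of the contraction. The Gallavotti-Cohen relation holds in a finite window, but for large fluctuations the logarithmic probability ratio per unit time is exactly zero, not the positive constant of the extended Fluctuation Theorem. This vanishing requires no chaos and holds in any dimension for logarithmic singularities that reverse the motion.

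## 1. INTRODUCTION

The Fluctuation Theorem (FT) [1-4] states how unlikely it is that a driven system runs against the Second Law for a time $t$. For the time average of the dissipation function $\Omega$ it reads

$$\lim_{t\to\infty}\frac1t\ln\frac{p(\overline\Omega_t=A)}{p(\overline\Omega_t=-A)}=A. \tag{1}$$

Gallavotti and Cohen (GC) [3] stated it for the phase space contraction, $-\Lambda$. If we define

$$R(A)\equiv\lim_{t\to\infty}\frac1t\ln\frac{p(-\overline\Lambda_t=A)}{p(-\overline\Lambda_t=-A)}, \tag{2}$$

their relation is $R(A)=A$. Here the values $\pm A$ are specified to within a tolerance that goes to zero after $t\to\infty$. The GC relation is a theorem for reversible transitive Anosov systems [3, 4].

The first derivation of the FT [1] weighted each trajectory segment by the negative exponential of its positive Lyapunov exponents. Jepps, Evans and Searles (JES) [5] extended these weights to general ensembles and thermostats. They treated transient segments in the limit of vanishing resolution, and reached the steady state by allowing a relaxation time much shorter than $t$ and appealing to ergodicity. They left open whether the GC relation holds for isokinetic dynamics. There $\Omega$ and $-\Lambda$ differ by the time derivative of the potential energy, which matters if the potential is unbounded.

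Conditions for passing from the transient to the steady state FT have since been given [6, 7], and the GC relation has been questioned for isokinetic systems [8]. Following van Zon and Cohen [9], Bonetto, Gallavotti, Giuliani and Zamponi (BGGZ) [10] proposed an answer to the open question (see also [11]). They assumed that the potential energies at the two ends of a long segment have exponential tails and are independent of $\overline\Omega_t$. This gives the *extended* FT, in which $R(A)$ saturates at a positive constant. Other behaviour is known in stochastic models [12]. We know of no rigorous calculation of $R(A)$ for a driven deterministic system with an unbounded potential.

Here we treat logarithmic singularities that turn the trajectory back on itself. We first show, in any dimension and without assuming chaos, that in *every* steady state $R(A)$ vanishes for large $A$ whenever the large deviation function exists and is finite, equation (9). For hyperbolic systems with a three dimensional phase space we then derive the steady state Lyapunov weights at finite resolution, equations (16) and (17). They contain a factor that is absent from the transient weights. From them we obtain $R(A)$ for all $A$, equations (23) and (30)-(32). The result differs from both the GC relation and the extended FT.

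## 2. THERMOSTATTED DYNAMICS WITH A SINGULAR POTENTIAL

Consider a reversible dynamics with time reversal map $M$ and phase space compression factor $\Lambda$. Let the initial ensemble $\mu_0$ have a density proportional to $e^{-U}$, with $U$ even under $M$. The dissipation function is $\Omega=\dot U-\Lambda$ [5], and we write

$$W_t\equiv t\,\overline\Omega_t,\qquad Q_t\equiv-t\,\overline\Lambda_t=W_t+U(0)-U(t). \tag{3}$$

By the Liouville equation, the distribution at time $t$ has density $e^{W_t}$ with respect to $\mu_0$, where $W_t$ is evaluated on the segment just completed.

Our main interest is the Gaussian isokinetic thermostat. With $D\ge2$ periodic coordinates, a constant field $\mathbf F_e\neq0$, and units in which $|\mathbf p|=1$,

$$\dot{\mathbf q}=\mathbf p,\qquad \dot{\mathbf p}=\mathbf F-(\mathbf F\cdot\mathbf p)\mathbf p,\qquad \mathbf F=-\nabla\Phi+\mathbf F_e. \tag{4}$$

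Here $\Lambda=-(D-1)\mathbf F\cdot\mathbf p$. For the equilibrium ensemble, $U=(D-1)\Phi$ and $\Omega=(D-1)\mathbf F_e\cdot\mathbf p$.

We use $\lesssim$ for an inequality up to a constant factor, and $\asymp$ when it holds in both directions. The constants never depend on the phase point, on the length of the segment, or on the index $n$ of Section 4. Throughout, we assume:

- The dissipation function is bounded, $|\Omega|\le\Omega_{\max}$.
- The phase space is $X\setminus C$, where $X$ is a compact manifold on which $M$ is a smooth isometric involution. The *collision set* $C$ is a nonempty union of components of the fixed point set of $M$.
- After a change of time $dt=\rho\,ds$, the dynamics extends to a smooth flow $\psi_s$ on $X$, without rest points, and $M\psi_s=\psi_{-s}M$. The functions $\rho$ and $\omega\equiv\rho\Omega$ are Lipschitz.
- With $r$ the distance from $C$, there are constants $m\ge0$ and $\kappa\ne0$ such that

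$$\rho\asymp r^m,\qquad U=\kappa\ln r+O(1). \tag{5}$$

A trajectory that hits $C$ is its own time reverse, and so retraces its path. Since $M$ reverses the direction of the flow, orbits meet $C$ only at isolated times, and $C$ has probability zero in every stationary state.

We denote by $(x,s)$ the segment $\{\psi_\sigma x:0\le\sigma\le s\}$. Its physical duration, dissipation and contraction are $T(x,s)$, $W(x,s)$ and $Q(x,s)$. The first two are the integrals of $\rho$ and $\omega$, and by compactness $T(x,s)\asymp s$ for $s\ge1$. We define $s_t(x)$ by $T(x,s_t(x))=t$.

The following two families of systems satisfy these assumptions.

*A confining potential in any dimension.* Let $\Phi=-\frac12\ln h(\mathbf q)$ on the region $h>0$, where $h$ is smooth, changes sign, and has zero as a regular value. For example, $h$ may be a constant minus a smooth many particle potential. With $\mathbf P=\sqrt h\,\mathbf p$ and $\rho=|\mathbf P|$, equations (4) become

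$$\frac{d\mathbf q}{ds}=\mathbf P,\qquad \frac{d\mathbf P}{ds}=\tfrac12\nabla h+|\mathbf P|^2\mathbf F_e-(\mathbf F_e\cdot\mathbf P)\mathbf P \tag{6}$$

on $X=\{|\mathbf P|^2=h\}$. Here $C=\{\mathbf P=0\}$, $m=1$ and $\kappa=1-D$.

*The periodic Coulomb system.* Let $D=2$, fix an even integer $k\ge2$, and choose finitely many sites $\mathbf a_j$ on the torus. Let $\Phi$ be smooth with $\nabla^2\Phi<0$ away from the sites, and near each site let

$$\Phi=(1-1/k)\ln|\mathbf q-\mathbf a_j|+\phi_j(\mathbf q),\qquad \phi_j\text{ smooth}. \tag{7}$$

The two dimensional Coulomb potential of attracting charges of strength $1-1/k$ in a neutralising background is of this form.

The paths of (4) are locally geodesics of the metric $e^{2\mathbf F_e\cdot\mathbf q}g$, where $g=e^{-2\Phi}|d\mathbf q|^2$ [13, 14]. Let $s$ be arc length in $g$, so that $\rho=e^{\Phi}$. As in the Hamiltonian case [15], we put $\mathbf q-\mathbf a_j=\zeta^k$ in complex notation. Then $g=k^2e^{-2\phi_j}|d\zeta|^2$, and both metrics are smooth in $\zeta$.

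The rotations of $\zeta$ through multiples of $2\pi/k$ act freely on unit vectors. The unit vectors modulo these rotations therefore form a smooth compact three-manifold $X$, carrying a smooth flow. The set $C$ consists of the circles $\zeta=0$. It is fixed pointwise by $M$ because, for even $k$, opposite vectors at $\zeta=0$ are identified. Here $m=\kappa=k-1$.

## 3. A REFLECTION RELATION FOR ARBITRARY STEADY STATES

We say that $Q_t/t$ has the rate function $J$ if it satisfies the large deviation principle [16]. That is, $J$ is lower semicontinuous, and $-\inf_BJ$ is an asymptotic upper bound on $t^{-1}\ln\Pr(Q_t/t\in B)$ for closed $B$ and a lower bound for open $B$. Where $J$ is finite, $R(A)=J(-A)-J(A)$.

By Gronwall's inequality there is a constant $\lambda\ge0$ with $d(\psi_sx,\psi_sy)\lesssim e^{\lambda T(x,s)}d(x,y)$ for $s\ge0$. Put $A_0=\Omega_{\max}+|\kappa|\lambda$. Let $\mu$ be *any* stationary distribution, so that $\tilde\mu=\mu/\rho$ is invariant under $\psi$. For any interval $B$, changing variables from physical duration to $s$ gives

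$$\int_t^{t+1}\mu\{Q_{t'}/t'\in B\}\,dt'=\iint_{t\le T\le t+1,\ Q/T\in B}\rho(x)\,\rho(\psi_sx)\,ds\,\tilde\mu(dx). \tag{8}$$

Take $B=(A-\epsilon,A+\epsilon)$ with $|A|-\epsilon>A_0$. By (3) and (5), every segment in (8) has one end closer to $C$ than the other by a factor $\lesssim e^{-(\lambda+\gamma)t}$, for a fixed $\gamma>0$.

Suppose that the closer end is $x$. Since $d(x,Mx)\le2r(x)$,

$$d(\psi_\sigma x,\psi_\sigma Mx)\lesssim e^{-\gamma t}\,r(\psi_sx),\qquad 0\le\sigma\le s.$$

Now $\psi_\sigma Mx=M\psi_{-\sigma}x$, so the segment almost retraces the one that precedes it, $(\psi_{-s}x,s)$. The preceding segment has duration $T+o(1)$ and dissipation $-W+o(1)$, and $r(\psi_{-s}x)/r(\psi_sx)=1+o(1)$. Its contraction is therefore $-Q+O(1)$, and its weight $\rho(\psi_{-s}x)\rho(x)$ is comparable to $\rho(x)\rho(\psi_sx)$. If the closer end is $\psi_sx$, the same statements hold for the following segment, $(\psi_sx,s)$.

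Each of the maps $(x,s)\mapsto(\psi_{\pm s}x,s)$ preserves $ds\,\tilde\mu(dx)$. Hence, for large $t$,

$$\int_t^{t+1}\mu\{|Q_{t'}/t'-A|<\epsilon\}\,dt'\lesssim\int_{t-1}^{t+2}\mu\{|Q_{t'}/t'+A|\le2\epsilon\}\,dt'.$$

Letting $t\to\infty$ and then $\epsilon\to0$ gives $J(A)\ge J(-A)$, and the same argument applies to $-A$. Thus, *in every stationary state in which $Q_t/t$ has a rate function,*

$$J(-A)=J(A)\qquad\text{for all }|A|>A_0. \tag{9}$$

The GC relation therefore fails at every such $A$ for which $J(A)$ is finite. No chaos or ergodicity has been used.

## 4. LYAPUNOV WEIGHTS IN THE STEADY STATE

To show that $J$ exists and to compute it, we now assume in addition:

- $X$ is three dimensional, $\psi$ is a transitive Anosov flow, and $\mu_0/\rho$ is a smooth volume on $X$. The flow contracts this volume at the rate $\omega$.
- The function $\omega$ is not the derivative along $\psi$ of a continuous function.
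- $0<\kappa\le m+1$.

We first prove that the periodic Coulomb system has these properties *at every nonzero field*, adapting Wojtkowski's curvature argument [14]. The last property is immediate, and $\mu_0/\rho$ is the Liouville volume of $g$.

The curvature of $g$ is $\mathcal K=e^{2\Phi}\nabla^2\Phi$. It is continuous, and negative except on $C$. Because $\mathbf F_e\cdot\mathbf q$ is harmonic, the metric $e^{2\mathbf F_e\cdot\mathbf q}g$ has curvature $e^{-2\mathbf F_e\cdot\mathbf q}\mathcal K$. Write a normal Jacobi field of this metric as $e^{\mathbf F_e\cdot\mathbf q}\xi$, and call its arc length derivative $\eta$. The Jacobi equation becomes

$$d\xi/ds=-\omega\xi+\eta,\qquad d\eta/ds=|\mathcal K|\,\xi. \tag{10}$$

If $\xi(0),\eta(0)\ge0$, both stay nonnegative and $\eta$ does not decrease. Hence $\xi(s)\gtrsim\xi(0)+\eta(0)$ for $1\le s\le2$. By compactness the integral of $|\mathcal K|$ over a unit segment is bounded below, so

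$$\eta(2)\ge\eta(0)+c\,[\xi(0)+\eta(0)],\qquad c>0.$$

Thus the cone $\xi\eta\ge0$ is strictly invariant and its vectors grow exponentially. By reversibility the complementary cone has the same properties in negative time. This hyperbolicity transverse to the flow implies that $\psi$ is Anosov [14, 17]. At zero field $\psi$ preserves volume and is therefore transitive. Structural stability, applied as the field is increased, gives transitivity at every field.

Finally, suppose that $\omega=dH/ds$ with $H$ continuous. Then $\mathbf F_e\cdot\mathbf q-H$ is a uniformly continuous constant of the motion on the periodically extended phase space. It is constant on stable and unstable leaves, and hence everywhere. This is impossible because $\mathbf F_e\cdot\mathbf q$ is unbounded.

We return to the general case. Let $\ell$ be the expansion rate in the unstable direction, which is Hölder continuous and, in an adapted metric, positive. Its integral $L(x,s)$ is the duration of the segment times its positive finite time Lyapunov exponent, so $e^{-L}$ is the usual Lyapunov weight. We write $L_t(x)=L(x,s_t(x))$. The Jacobian of $\psi_s$ is $e^{-W}$ and $M$ exchanges the stable and unstable directions. The reversed segment therefore has

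$$L(M\psi_sx,s)=L(x,s)+W(x,s)+O(1). \tag{11}$$

We use the following standard results for transitive Anosov flows [17, 18].

- The weak stable and weak unstable foliations are $C^1$, since the dimension is three [19].
- The pressure $P(\chi)$ of a Hölder function $\chi$ is the supremum, over invariant probability measures, of the entropy plus the mean of $\chi$. It is analytic in $\chi$. It is affine along a line only if the direction of the line is a constant plus a derivative along the flow.
- If $P(\chi)=0$, the measure attaining the supremum gives weight $\asymp\exp\int_0^s\chi(\psi_\sigma x)\,d\sigma$ to the tube of orbits that stay within any small fixed distance of $(x,s)$.
- $P(-\ell)=0$, and the corresponding measure $\tilde\mu$ is the Sinai-Ruelle-Bowen measure. It describes the time averages of almost every initial phase. Its conditional densities on local weak unstable leaves are bounded above and below.

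From now on the steady state is $\mu\propto\rho\tilde\mu$. Since $Q_t$ is continuous outside a closed set of $\mu$-measure zero, its distribution under $\mu$ is the one obtained by sampling segments along a single, typical, infinitely long trajectory.

Let $x$ lie on a fixed compact $C^1$ curve transverse to the weak stable leaves. Let $\Delta(x,s)$ be the arc of this curve with centre $x$ and radius $\epsilon_0e^{-L(x,s)}$. The resolution $\epsilon_0$ is small but is never sent to zero. Up to time $s$, the integral of a Hölder function varies by $O(1)$ over this arc, and also along local weak stable leaves.

The points near the curve that project onto $\Delta(x,s)$ along weak stable leaves form a set lying between two tubes of fixed radii about $(x,s)$. For each $\chi$ with $P(\chi)=0$, projection therefore gives a finite measure $\nu_\chi$ on the curve with

$$\nu_\chi(\Delta(x,s))\asymp\exp\int_0^s\chi(\psi_\sigma x)\,d\sigma. \tag{12}$$

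In particular, rescaling an arc by a fixed factor changes its measure by a bounded factor. All coverings by arcs below are chosen to have bounded overlap, which is always possible in one dimension.

At a point of $C$, the derivative of $M$ reverses the flow direction and exchanges the stable and unstable directions. Hence $C$ is a finite union of circles, transverse to both weak foliations. For $z$ near $C$, let $z^+$ and $z^-$ be the points where its local weak stable and weak unstable leaves meet $C$. Let $\tau$ be the flow time to $z$ from a cross section containing $C$. Then $(z^+,z^-,\tau)$ are $C^1$ coordinates. The future of $z$ follows that of $z^+$, and the past of $z$ follows the reversed future of $z^-$.

For integers $n\ge n_0$, with $n_0$ fixed and large, define the shells

$$S_n=\{e^{-n-1}<\max(|z^+-z^-|,|\tau|)\le e^{-n}\}.$$

On $S_n$ we have $r\asymp e^{-n}$ and $U=-\kappa n+O(1)$.

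Let $\nu$ be the distribution of $z^-$ under $\tilde\mu$, restricted to the union of the shells. The bounds on the conditional densities give $\tilde\mu\asymp dz^+\,d\tau\,\nu(dz^-)$ there. The set $\{z^-\in\Delta(x,s)\}$ lies between the images under $M$ of two tubes about $(x,s)$. Invariance of $\tilde\mu$ and (11) then give

$$\nu(\Delta(x,s))\asymp e^{-L(x,s)-W(x,s)}. \tag{13}$$

Multiplying by $\rho$ and integrating over $\tau$, the distribution of $(z^+,z^-)$ on $S_n$ under $\mu$ is

$$\asymp e^{-(m+1)n}\,\mathbf 1\{|z^+-z^-|\le e^{-n}\}\,dz^+\,\nu(dz^-). \tag{14}$$

Write $\delta=e^{-n}$ and $\Delta=\Delta(x,s)$, and define $\sigma_n(x)$ by $L(x,\sigma_n)=n$. Then

$$\int_\Delta\nu([y-\delta,y+\delta])\,dy\asymp\begin{cases}\delta\,\nu(\Delta),&s\le\sigma_n,\\ |\Delta|\,\nu(\Delta(x,\sigma_n)),&s\ge\sigma_n.\end{cases} \tag{15}$$

In the first case $\delta\lesssim|\Delta|$, and we exchange the order of integration. In the second case each interval $[y-\delta,y+\delta]$ lies between two fixed rescalings of $\Delta(x,\sigma_n)$.

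Put $b=(m+2)/\kappa$. Combining (13)-(15) gives the *steady state Lyapunov weights*. For all $x\in C$, $s\ge0$ and $n\ge n_0$,

$$\mu\{z\in S_n:z^-\in\Delta(x,s)\}\asymp e^{-\kappa bn}\exp[-L(x,s)-W(x,s)], \tag{16}$$

$$\mu\{z\in S_n:z^+\in\Delta(x,s)\}\asymp e^{-\kappa bn}\exp[-L(x,s)-W(x,\min(s,\sigma_n))]. \tag{17}$$

These formulae have a simple meaning. Their common factor shows that $\mu\{U<-u\}\asymp e^{-bu}$, just as at equilibrium. Equation (16) describes segments that *end* in a close collision, and by (11) it contains the ordinary Lyapunov weight of such a segment. Equation (17) describes segments that *begin* in one, and it contains an extra factor. After the collision the system retraces its past until the initial error $e^{-n}$ has grown to order one, at time $\sigma_n$. Until then its future has the statistics of the steady state run backwards. A large potential energy at the start of a segment thus biases the dissipation for a time proportional to that energy.

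## 5. THE STEADY STATE FT FOR THE PHASE SPACE CONTRACTION

Define $G(\alpha,\beta)$ by

$$P\big(-(1+\beta)\ell-\alpha\omega-G\rho\big)=0. \tag{18}$$

The mean of $\rho$ is bounded below by a positive constant for all invariant measures, so $G$ is unique and analytic. It is the generating function of the dissipation and the Lyapunov exponent. Indeed, on any arc $\Delta=\Delta(x,s)$,

$$\frac1{|\Delta|}\int_\Delta\exp[-\alpha W_t(\psi_sy)-\beta L_t(\psi_sy)]\,dy\asymp e^{tG(\alpha,\beta)}. \tag{19}$$

To prove this, cover $\Delta$ by arcs $\Delta_y=\Delta(y,s+s_t(\psi_sy))$, on each of which the integrand varies by a bounded factor. Let $\chi$ be the function in (18). By (12), the integrand multiplied by $|\Delta_y|/|\Delta|$ is $\asymp e^{tG}\nu_\chi(\Delta_y)/\nu_\chi(\Delta)$. Summing over the cover gives (19). In particular $G$ is convex.

Let $(w,l)=-\nabla G(\alpha,\beta)$. Weight $\Delta$ by the integrand of (19) and normalise. Applying (19) at neighbouring parameters, with the exponential Chebyshev inequality, shows that $(W_t,L_t)/t\to(w,l)$ in probability, uniformly in $\Delta$. Removing the weight, we find for large $t$ that

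$$\big|\{y\in\Delta:|W_t(\psi_sy)-wt|+|L_t(\psi_sy)-lt|<\epsilon t\}\big|\ge|\Delta|\,e^{t[G+\alpha w+\beta l-O(\epsilon)]}. \tag{20}$$

We need the two convex functions

$$e(\alpha)=G(\alpha,0),\qquad e_*(\alpha)=G\big(\alpha+1,\kappa(b-\alpha)\big). \tag{21}$$

Time reversal of an invariant measure preserves its entropy and the mean of $\rho$. By (11), it replaces the means of $\omega$ and $\ell$ by those of $-\omega$ and $\ell+\omega$. Hence $e(\alpha)=e(1-\alpha)$. If $e$ were affine it would equal $e(0)=0$ identically, and the odd function $\omega$ would be a derivative along the flow. So $e$, being analytic, is strictly convex.

Equation (11) also shows that the mean of $\ell+\omega$ is bounded below by a positive constant. Thus $G(\alpha+1,\beta)<G(\alpha,0)$ for $\beta\ge1$, and

$$e_*(\alpha)<e(\alpha)\ \text{ for }\alpha\le b-1/\kappa,\qquad e_*(b)=e(b+1)>e(b). \tag{22}$$

Note that $b-1/\kappa\ge1$.

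Our main result is that *in the steady state, $Q_t/t$ has the rate function*

$$\boxed{\,J(A)=\max_{|\alpha|\le b}\,[-\alpha A-E(\alpha)],\qquad E=\max(e,e_*),\,} \tag{23}$$

*for all real $A$.* We treat the dissipation function first, and then prove the two bounds in (23).

*The dissipation function.* Cover $C$ by arcs $\Delta(y,s_t(y))$. A segment starting at $z$ has dissipation $W_t(z^+)+O(1)$, and one ending at $z$ has dissipation $-W_t(z^-)+O(1)$. Using stationarity and (16), (17) and (19),

$$\langle e^{-\alpha W_t};\text{ start in }S_n\rangle\asymp e^{-\kappa bn}\int_Ce^{-\alpha W_t(y)-W(y,\min(s_t,\sigma_n))}\,dy, \tag{24}$$

$$\langle e^{-\alpha W_t};\text{ end in }S_n\rangle\asymp e^{-\kappa bn}\int_Ce^{(\alpha-1)W_t(y)}\,dy\asymp e^{-\kappa bn+te(\alpha)}. \tag{25}$$

Next cover $X$ by finitely many small product boxes. In each, the projection of $\mu$ along weak stable leaves onto a transverse curve has bounded density. So (19) gives the upper bound, and (25) with $n=n_0$ the lower bound, in

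$$\langle e^{-\alpha W_t}\rangle\asymp e^{te(\alpha)}. \tag{26}$$

By the Gärtner-Ellis theorem [16], $W_t/t$ has the rate function $I(A)=\sup_\alpha[-\alpha A-e(\alpha)]$. The symmetry of $e$ gives $I(-A)=I(A)+A$. Thus (1) holds in the steady state wherever $I$ is finite. Apart from the change of time, this step is the known theorem for Anosov flows [4].

*The upper bound.* The function $U$ is bounded above, and is bounded outside the shells. For $-b<\alpha\le0$ we have $e^{-\alpha Q_t}\lesssim e^{-\alpha W_t+\alpha U(t)}$. Multiplying (25) by $e^{|\alpha|\kappa n}$, summing over $n$ and adding (26) gives $\langle e^{-\alpha Q_t}\rangle\lesssim e^{te(\alpha)}$.

For $0<\alpha<b$ we have $e^{-\alpha Q_t}\lesssim e^{-\alpha W_t-\alpha U(0)}$. Multiplying (24) by $e^{\alpha\kappa n}$ turns its prefactor into $e^{-\beta n}$, with $\beta=\kappa(b-\alpha)>0$. For fixed $y$, group the values of $n$ according to the integer part $j$ of $T(y,\min(s_t,\sigma_n))$. Within a group, $n\ge L_j(y)$ and $W(y,\min(s_t,\sigma_n))=W_j(y)+O(1)$. The sum over $n$ is therefore

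$$\lesssim\sum_{0\le j\le t}\int_Ce^{-\beta L_j-(\alpha+1)W_j}\,e^{-\alpha(W_t-W_j)}\,dy\lesssim\sum_{0\le j\le t}e^{je_*(\alpha)+(t-j)e(\alpha)}. \tag{27}$$

In the last step we cover $C$ by arcs $\Delta(y,s_j(y))$, apply (19) to the second factor on each arc, and then apply (19) to the first factor. Hence $\langle e^{-\alpha Q_t}\rangle\lesssim(t+1)e^{tE(\alpha)}$ for $|\alpha|<b$. The exponential Chebyshev inequality gives the upper bound in (23).

*Keeping one end away from collisions.* For the lower bound we place one end of the segment in a chosen shell, and we must keep $U$ bounded at the other end. We claim that for each $K$ there are $K'$ and $r_0>0$ with the following property. For large $s$, every arc $\Delta(x,s)\subset C$ contains an arc $\Delta(x',s+K')$ whose orbits stay at least $r_0$ from $C$ during $[s-K,s+K]$.

To see this, work inside $\Delta(x,s+K)$, whose orbits stay close together throughout the window. Divide the window into a fixed number of short intervals. Suppose that the orbits of $y_1$ and $y_2$ come within $r_0$ of $C$ during the same interval, at $z_1$ and $z_2$. Stable contraction gives $|z_1^--z_2^-|\lesssim e^{-cs}$ for some $c>0$. Since $|z_i^+-z_i^-|\lesssim r_0$,

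$$|y_1-y_2|\,e^{L(x,s)}\asymp|z_1^+-z_2^+|\lesssim r_0+e^{-cs}.$$

Each interval thus excludes at most one arc, of relative length $O(r_0+e^{-cs})$. For small $r_0$ and large $s$, an arc of fixed relative length remains. This proves the claim.

We apply it with $s=s_t(x)$, and with $K$ large enough to absorb the bounded differences of timing across an arc and along weak stable leaves. The far end of the segment then has $U=O(1)$, while the weights (16) and (17) change by a bounded factor only.

*The lower bound.* Fix $A$, and let $\alpha$ attain the maximum in (23).

Suppose first that $\alpha\le0$, so that $E=e$ near $\alpha$. Then $A=w+v$, where $w=-e'(\alpha)$, $v\ge0$, and $v>0$ only if $\alpha=-b$. By (20) with parameters $(1-\alpha,0)$, the points of $C$ with $|W_t+wt|<\epsilon t$ have length at least $e^{t[e(\alpha)-(1-\alpha)w-O(\epsilon)]}$.

Cover these points by arcs $\Delta(y,s_t(y))$, pass to the smaller arcs just constructed, and apply (16) with $n=n_0+\lfloor vt/\kappa\rfloor$. The resulting segments end in $S_n$ and have $Q_t=At+O(\epsilon t)$. Their probability is at least

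$$e^{t[e(\alpha)+\alpha w-bv-O(\epsilon)]}=e^{-t[J(A)+O(\epsilon)]}.$$

Suppose next that $\alpha>0$. The condition for a maximum is

$$-A=\theta e_*'(\alpha)+(1-\theta)e'(\alpha)+v,$$

where $0\le\theta\le1$, $\theta e_*(\alpha)+(1-\theta)e(\alpha)=E(\alpha)$ and $v\ge0$. If $v>0$ then $\alpha=b$, and so $\theta=1$ by (22). Put $\beta=\kappa(b-\alpha)$, $(w_1,l)=-\nabla G(\alpha+1,\beta)$ and $w_2=-e'(\alpha)$. The condition becomes

$$A=\theta w_1+(1-\theta)w_2-\kappa\theta l-v. \tag{28}$$

Apply (20) on $C$ for a duration $\theta t$, with parameters $(\alpha+1,\beta)$. Cover the resulting set by arcs $\Delta(y,s_{\theta t}(y))$. On each arc apply (20) for the remaining duration, with parameters $(\alpha,0)$. A stage of zero duration is omitted. We obtain a subset of $C$ whose length is at least

$$\exp t\big[E(\alpha)+\theta(\alpha+1)w_1+\theta\beta l+(1-\theta)\alpha w_2-O(\epsilon)\big].$$

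Take $n=n_0+\lfloor(\theta l+v/\kappa)t\rfloor$. On this subset $\min(s_t,\sigma_n)=s_{\theta t}+O(\epsilon t)$, because $\ell$ is bounded below and because $\theta=1$ when $v>0$. The extra factor in (17) is therefore $e^{-\theta w_1t+O(\epsilon t)}$.

Covering by arcs as before and applying (17), we obtain segments that start in $S_n$. By (28) they have $Q_t=At+O(\epsilon t)$. Their probability is at least

$$\exp t\big[E(\alpha)+\alpha\{\theta w_1+(1-\theta)w_2-\kappa\theta l\}-bv-O(\epsilon)\big]=e^{-t[J(A)+O(\epsilon)]},$$

where we have used (28) and $(b-\alpha)v=0$. Since $\epsilon$ is arbitrary, (23) is proved.

*The ensemble version.* Suppose instead, as in [5], that the segments begin a time $\tau_R=o(t)$ after the system is prepared in $\mu_0$. The density at that time, relative to $\mu_0$, lies between $e^{\pm\Omega_{\max}\tau_R}$, so we may set $\tau_R=0$.

For $\mu_0$, the measure $\nu$ in (14) is replaced by length. Hence (17) holds without its extra factor. At time $t$ the density relative to $\mu_0$ is $\asymp e^{-W_t(z^-)}$ near $C$. Hence (16) still holds for the end points of the segments, with $s=s_t(x)+O(1)$.

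The proof above now applies with $\alpha+1$ replaced by $\alpha$ in (27), and $G(\alpha,\beta)\le e(\alpha)$ for $\beta\ge0$. In the lower bound we take $\theta=0$, also when $v>0$, since $\sigma_n$ no longer enters the weights. The rate function of $W_t/t$ is again $I$, but that of $Q_t/t$ is

$$J_0(A)=\max_{|\alpha|\le b}[-\alpha A-e(\alpha)]=\min_a\,[I(a)+b|A-a|]. \tag{29}$$

This is the BGGZ formula (equation (10) of [10]) for a tail exponent $b$. We write $R_0(A)=J_0(-A)-J_0(A)$ for the corresponding extended FT.

*The probability ratio.* For $A\ge0$, the maximum defining $J_0(A)$ is attained at some $\alpha\le1/2$, where $E=e$. Hence $J(A)=J_0(A)$, and the difference lies entirely in the negative fluctuations.

Let $\alpha_c$ be the smallest solution of $e_*=e$. By (22), $1<\alpha_c<b$. If $0\le A\le e'(\alpha_c)$, the suprema defining $I(\pm A)$ are attained in $[1-\alpha_c,\alpha_c]$, where $E=e$. Therefore

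$$R(A)=A\qquad\text{for }0\le A\le e'(\alpha_c). \tag{30}$$

This window extends strictly beyond the mean dissipation, $\langle\Omega\rangle=e'(1)>0$.

If $A>e'(b)$, then $J_0(-A)=bA-e(b)$ is attained only at $\alpha=b$, where $E>e$. So $J(-A)<J_0(-A)$. Also $J_0(A)>(b-1)A-e(b)$, because $\alpha=1-b$ is not the maximiser. Therefore

$$R(A)<R_0(A)<A\qquad\text{for }A>e'(b). \tag{31}$$

Finally, let $A\ge e_*'(b)=e'(b+1)-\kappa\,\partial_\beta G(b+1,0)$, a threshold that exceeds $e'(b+1)$. The maxima defining $J(\pm A)$ are then attained at $\alpha=\mp b$. Since $e(-b)=e(b+1)=e_*(b)$, we find

$$J(\pm A)=bA-e(b+1),\qquad R(A)=0,\qquad R_0(A)=e(b+1)-e(b)>0. \tag{32}$$

For the Coulomb system $b=(k+1)/(k-1)$. When $k=2$, for example, $e_*(\alpha)=G(\alpha+1,3-\alpha)$, and large fluctuations of either sign have the rate $3|A|-e(4)$.

## 6. CONCLUSIONS

We have derived Lyapunov weights for the steady states of a class of thermostatted systems with unbounded potentials. They hold at fixed resolution, with errors that stay bounded for all segment lengths and all depths of collision. For the isokinetic periodic Coulomb system every assumption has been verified, at every nonzero field, so no chaotic hypothesis is needed.

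For these systems the question left open by JES is settled. The FT for the dissipation function holds both for their ensemble and along a single trajectory. The GC relation for the contraction holds in the window (30) and fails for all $A>e'(b)$.

The extended FT is exact for the ensemble version, but it is false in the steady state. The exponential tail assumed by BGGZ is present. What fails is the independence of the initial potential energy and the subsequent dissipation. As a result, the ensemble and single trajectory statistics of the contraction differ even though the steady state is unique and ergodic. The Lyapunov exponent, which cancels from (1), remains in $R(A)$ through $e_*$.

The scope of the two main results is different. The reflection relation (9) holds in any dimension and without chaos, whereas the full rate function (23) has been proved only for hyperbolic flows in three dimensions. Both rely on a close collision reversing the motion with an error that is exponentially small in its potential energy. Our assumptions do not cover Lennard-Jones or Weeks-Chandler-Andersen cores, or odd values of $k$ in (7). For those potentials the steady state form of $R(A)$ remains open.
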